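\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\it Proof. }}{\hfill$\square$\par\medskip}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\Dcal{{\cal D}}
\def\Pcal{{\cal P}}
\def\Gcal{{\cal G}}
\def\Ncal{{\cal N}}
\def\Mcal{{\cal M}}
\def\gmin{g_{\min}}

\title{Completeness and Minimal Genus of Algebro-Geometric Solutions
to the Block-Matrix Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for finitely many strings, the generic solution of the
block-matrix model of Kashaev, Korepanov and Sergeev is algebro-geometric,
and we study the least genus that is needed. For $d\ge3$ directions, each
with $m$ strings of dimension~$n$, it equals $\lceil N(N-mn-n-2)/4\rceil+1$,
where $N=dmn$. There is exactly one exception: three strings with
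$2\times2$ blocks need genus two instead of one. We also find the least
genus for unequal blocks and unequal families of strings, under two
explicit inequalities.
\end{abstract}

\section*{Introduction}

Take eight generic points in three-dimensional projective space. The
quadrics through them form a pencil, and two such quadrics meet in an
elliptic curve of degree four. No twisted cubic contains all eight points.

This classical fact has a meaning for the functional tetrahedron equation
(FTE). Kashaev, Korepanov and Sergeev~\cite{KKS} solve the FTE by
re-factorizing products of block matrices placed at the crossings of moving
straight strings, and they build solutions of the resulting model from an
algebraic curve. The FTE involves four strings. If the blocks are numbers,
a generic state of four strings turns out to be the same thing as eight
points in~$\PP^3$. So it comes from an elliptic curve, and not from a
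rational one.

Paper~\cite{KKS} does not say which solutions arise from curves, or what
genus they need. For periodic boundary conditions, the generic solution is
described by its spectral curve \cite{Kor,Ser,PS,Fock}. In the related dimer
model, all positive weights on a finite Aztec diamond are known to come from
curves~\cite{BT}. These results supply some curve, and we know of no earlier
determination of the least genus. For instance, consider the scalar model in
an $m\times m\times m$ box. Closing the strings on a torus gives a spectral
curve whose Newton polygon is a hexagon with $3m^2-3m+1$ interior points.
We will see that the least genus is $\lceil(6m^2-9m+4)/4\rceil$, about half
of that.

Geometrically, the problem is one of interpolation by curves. For scalar
blocks and no parallel strings, it asks for a curve through generic points,
and this is covered by the theorem of Atanasov, Larson and Yang~\cite{ALY}
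(see also~\cite{LV}). Matrix blocks replace the points by multisecant linear
spaces, and parallel strings replace these by flags. Multisecant spaces have
been studied for rational normal curves~\cite{CC} and for a single linear
space~\cite{CL1,CL2}. Here we need many of them, in arbitrary genus. Our
proof does not use these results.

The paper is arranged as follows. In section~\ref{sec model} we recall the
model and state the theorems. In section~\ref{sec reduction} we reduce them
to a question on polynomials in two variables, and in
section~\ref{sec collision} to a question on monomials, which is answered in
section~\ref{sec killing}. Section~\ref{sec exception} treats the exceptional
case, and section~\ref{sec discussion} contains a discussion.

\section{The block-matrix model and the genus of its states}
\label{sec model}

\subsection{Formulation of the model}

We follow \cite{KKS}, and work over~$\C$. Finitely many oriented straight
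lines, called strings, are drawn in a plane. No three pass through one point,
and there are no oriented cycles. The strings have $d\ge2$ directions, where
parallel strings count as one direction whatever their orientations. For each
direction we fix which side is called left. String~$a$ has a
dimension~$n_a\ge1$. We write $a\in f$ if $a$ has direction~$f$, and put
$$
N_f=\sum_{a\in f}n_a,\qquad N=\sum_fN_f,\qquad
\delta=N^2-\sum_fN_f^2-\sum_an_a^2-2N+4 .
$$

The strings divide the plane into faces, edges and vertices. A {\em state\/}
assigns an invertible matrix $X_{ab}$ of size $n_a+n_b$ to the crossing of
any two strings $a$ and~$b$. When a string moves through a vertex, three
matrices change according to
\begin{equation}
X_{ab}X_{ac}X_{bc}=X'_{bc}X'_{ac}X'_{ab}.
\label{eq refactor}
\end{equation}
The gauge group $\Gcal$ has one factor $GL(n_a)$ for each edge of each
string~$a$, unbounded edges included. For generic matrices,
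(\ref{eq refactor}) determines the new state up to gauge, and this
transformation satisfies the FTE.

\subsection{Algebro-geometric states}

The {\em data\/} of genus~$g$ consist of a smooth curve $\Gamma$ of genus~$g$,
effective divisors $\Dcal'_a$ and $\Dcal''_a$ of degree~$n_a$ for every
string, and a generic divisor $\Dcal$ of degree $N+g-1$. For a point $A$ of
the plane, let $\Dcal^A$ be the sum of the $\Dcal'_a$ such that $A$ is to the
left of~$a$ and the $\Dcal''_a$ such that $A$ is to the right of~$a$. Let
$E_A$ be the space of functions $\varphi$ with
$(\varphi)+\Dcal-\Dcal^A\ge0$.

On an edge of string $a$, this space has dimension~$n_a$; choose a basis in
it. At a vertex, the bases of the two incoming edges together form a basis
of~$E_A$, and so do those of the two outgoing edges. The transition matrix is
$X_{ab}$. We say that the resulting state {\em comes from genus\/}~$g$.

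It is shown in \cite{KKS} that (\ref{eq refactor}) holds when the strings move
and the data stay fixed. So, if a generic state comes from genus~$g$, the
whole solution starting from it does. Here ``generic'' means ``in a dense
Zariski open set''. Let $\gmin$ be the least $g$ such that a generic state
comes from genus~$g$.

\begin{theorem}
\label{th homogeneous}
Let there be $d\ge3$ directions, each with $m$ strings of dimension~$n$. Then
$$
\gmin=\left\lceil\frac\delta4\right\rceil=
\left\lceil\frac{N(N-mn-n-2)}4\right\rceil+1,\qquad N=dmn,
$$
except for $(d,m,n)=(3,1,2)$, where $\gmin=2$.
\end{theorem}

\begin{theorem}
\label{th general}
Let $d\ge3$, and let the dimensions and numbers of strings be arbitrary
subject to
\begin{equation}
n_a+2\le N-N_f\quad\hbox{for all }a\in f\hbox{ and all }f,
\qquad\qquad \delta\ge2N+6 .
\label{eq hyp}
\end{equation}
Then $\gmin=\lceil\delta/4\rceil$.
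\end{theorem}

\begin{theorem}
\label{th complete}
For every set of strings with $d\ge2$ and $N\ge3$, a generic state is
algebro-geometric, and $\delta/4\le\gmin\le\lceil(N-2)^2/4\rceil$.
\end{theorem}

\noindent{\bf Remark. }Three families of $m_1,m_2,m_3$ strings describe the
model in an $m_1\times m_2\times m_3$ box of the cubic lattice. If all the
strings have the same dimension, (\ref{eq hyp}) holds whenever all $m_i\ge3$.

\subsection{Counting parameters}
\label{subsec count}

The data of genus $g$ form an irreducible family, and the states coming from
them form a constructible set. Up to isomorphism and linear equivalence
of~$\Dcal$, the data depend on $4g-3+2N$ parameters; this includes $g=0,1$.
Each set of data gives one gauge orbit. Its dimension is at most
$\dim\Gcal-1$, because a common scalar acts trivially.

Every string has one more edge than it has vertices. So the space of states
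has dimension
\begin{equation}
\dim\Gcal+N^2-\sum_fN_f^2-\sum_an_a^2=\dim\Gcal+\delta+2N-4 .
\label{eq dim}
\end{equation}
Hence $4\gmin\ge\delta$. Apart from the exceptional case, it remains to prove
the upper bounds.

\section{Reduction to polynomials in two variables}
\label{sec reduction}

\subsection{States and configurations of flags}

Let $\Pcal$ be a set of $2N$ labels, divided into subsets $\Pcal'_a$ and
$\Pcal''_a$ of size~$n_a$. To the labels in $\Pcal'_a$ attach the open
half-plane to the left of~$a$, and to those in $\Pcal''_a$ the one to the
right. Write $q\preceq p$ if the half-plane of $p$ is contained in that
of~$q$. Thus $\Pcal$ splits into $2d$ {\em chains}, two for each direction.
Each chain consists of linearly ordered blocks of sizes~$n_a$.

Let $\Phi=(\Phi_p)_{p\in\Pcal}$ be a collection of linear forms on $E=\C^N$.
Define $E_A$ as the common kernel of the $\Phi_p$ whose half-planes
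contain~$A$. Call $\Phi$ {\em regular\/} if $E_A=0$ in every face. A generic
$\Phi$ is regular, since each face involves exactly $N$ forms.

For regular $\Phi$, the space $E_A$ has dimension $n_a$ on an edge of~$a$ and
$n_a+n_b$ at a crossing of $a$ and~$b$. The two incoming edges of a vertex
bound a common face, so their spaces meet in zero. The same holds for the
outgoing edges. Thus $\Phi$, together with bases on the edges, defines a state.
For data whose divisors $\Dcal'_a,\Dcal''_a$ consist of $2N$ distinct points,
this is the previous construction: $E$ is the space of sections of
${\cal O}(\Dcal)$, and the $\Phi_p$ are evaluations at these points.

Let $B$ be the group of invertible substitutions replacing each $\Phi_p$ by a
combination of the $\Phi_q$ with $q\preceq p$. It preserves all $E_A$, and
$\dim B=\sum N_f^2+\sum n_a^2$.

\begin{lemma}
\label{lem flags}
Two regular collections give the same gauge class of states if and only if
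they lie in one orbit of $GL(N)\times B$. A generic state arises from a
regular collection.
\end{lemma}

\begin{proof}
Let a path cross edges $\ell_1,\dots,\ell_r$ lying on distinct strings. We claim
that their spaces are independent. Consider the forms that belong to the
string of $\ell_r$ and to the side where the path starts. They vanish on
$E_{\ell_i}$ for $i<r$. They have no common kernel in $E_{\ell_r}$, because
the face preceding $\ell_r$ has $E_A=0$. The claim follows by induction.

A generic line crosses every string once, so the edge spaces span~$E$. Now
take the formal direct sum of the edge spaces, modulo the relations given by
the matrices $X_{ab}$. Since there are no oriented cycles, this quotient is
spanned by the first edges of the strings. So its dimension is at most~$N$,
and it maps isomorphically onto~$E$. Therefore the state determines $E$ and
all edge bases up to $GL(N)$.

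The spaces of the edges in the half-plane of $p$ lie in
$K_p=\bigcap_{q\preceq p}\ker\Phi_q$. The dimension of $K_p$ is the sum of the
$n_c$ over the strings $c$ meeting this half-plane. There is a path in the
half-plane crossing each of these strings once: run parallel to the boundary
past all crossings, and then turn away from it. So these edge spaces
span~$K_p$. The spaces $K_p$ determine $\Phi$ up to~$B$. This proves the
``only if'' part, and the ``if'' part is clear.

Regular collections with edge bases form an irreducible variety of dimension
$2N^2+\dim\Gcal$. The fibres of its map to the states have dimension at most
$N^2+\dim B$. The difference of these numbers equals (\ref{eq dim}), so the
map is dominant.
\end{proof}

Thus a generic state comes from genus $g$ exactly when the
$GL(N)\times B$-orbits of evaluation forms of that genus fill a dense set.

\subsection{Attaching small handles}

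Put $e=N-3$. Assign distinct complex numbers to the labels, and denote them
by the same letters. Let $U(\Pcal)$ be the space of polynomials $G(z,w)$, of
degree at most $e$ in each variable, such that
$$
G(q,p)=0\quad\hbox{whenever }q\preceq p,\ q\ne p .
$$
To a polynomial $G$ we associate the function of four variables
\begin{equation}
\widehat G=\alpha\,G(y,x)+\beta\,G(x,y).
\label{eq hat}
\end{equation}
We say that a finite-dimensional space of polynomials is {\em killed by $g$
points\/} if there are $g$ points of $\C^4$ such that $G=0$ is the only
element for which $d\widehat G$ vanishes at all of them. This is the
injectivity of a linear map. So it is an open condition both on the points and
on the space. It passes to subspaces and to larger~$g$.

\begin{lemma}
\label{lem handles}
If $U(\Pcal)$ is killed by $g$ points, then a generic state comes from
genus~$g$.
\end{lemma}

\begin{proof}
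We may take the $g$ points $(\alpha_i,\beta_i,x_i,y_i)$ generic. We use the
standard plumbing of nodes (cf.\ \cite{Fay}, chapter~3). The nodal curve below
corresponds to a rational normal curve with $g$ secant lines, a degeneration
familiar from~\cite{ALY}.

To the sphere with coordinate $z$ attach $g$ spheres with
coordinates~$\zeta_i$, gluing $\zeta_i=0$ to $z=x_i$ and $\zeta_i=\infty$ to
$z=y_i$. Smooth the nodes by
$$
(z-x_i)\,\zeta_i=s_i,\qquad (z-y_i)\,\zeta_i^{-1}=t_i .
$$
For small non-zero $s_i,t_i$ this gives a smooth curve of genus~$g$. Let
$\Dcal$ be $N-1$ times the point $z=\infty$, plus the points $\zeta_i=1$.

At $s=t=0$, a section of ${\cal O}(\Dcal)$ is a polynomial $\varphi(z)$ of
degree less than~$N$, continued to the $i$th sphere as
$(\varphi(x_i)-\varphi(y_i)\zeta_i)/(1-\zeta_i)$. So $h^0=N$ and $h^1=0$.
By Grauert's theorem, the sections $1,z,\dots,z^{N-1}$ extend holomorphically
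in $(s,t,x,y)$.

Near the node $x_i$, an extended section is holomorphic in $z-x_i$
and~$\zeta_i$, and $\zeta_i=s_i/(z-x_i)$. Hence its $s_i$-derivative at
$s=t=0$ has at most a simple pole at~$x_i$, with residue
$\varphi(x_i)-\varphi(y_i)$. The node $y_i$ is similar. So the term of first
order in $(s,t)$ is
\begin{equation}
\sum_{i=1}^g\bigl(\varphi(x_i)-\varphi(y_i)\bigr)
\left(\frac{s_i}{z-x_i}-\frac{t_i}{z-y_i}\right),
\label{eq first}
\end{equation}
modulo polynomials of degree less than~$N$.

Evaluate the sections at the points $z=p$, and act on the result by
$GL(N)\times B$. We obtain a map $\Psi$ from the group element and the
parameters $\Pcal,s,t,x,y$ to the space of collections~$\Phi$. By
Lemma~\ref{lem flags}, it is enough to show that $\Psi$ is a submersion at
some point with all $s_i,t_i\ne0$.

Take the identity of the group, replace $(s,t)$ by
$(\varepsilon s,\varepsilon t)$, divide the $x$- and $y$-derivatives of $\Psi$
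by~$\varepsilon$, and let $\varepsilon\to0$. The tangent vectors have limits,
and it suffices to show that these limits span. They are the variations of
$\Phi_p(\varphi)=\varphi(p)$ under $GL(N)$, under~$B$ and under motions of the
points~$p$, and also, modulo the $GL(N)$ variations, the derivatives of
(\ref{eq first}) in $s_i,t_i,x_i,y_i$.

A covector is a collection of polynomials $c_p(z)$ of degree less than~$N$.
It takes the value $\sum_p\dot\Phi_p(c_p)$ on a variation~$\dot\Phi$. Suppose
it annihilates all the above vectors. Put
$$
\Pi(w)=\prod_{p\in\Pcal}(w-p),\qquad
F(z,w)=\Pi(w)\sum_p\frac{c_p(z)}{w-p}.
$$
The $GL(N)$ variations give $\sum_pc_p(z)p^k=0$ for $k<N$. So $F$ has degree
less than $N$ in each variable. The $B$ variations give $F(q,p)=0$ for
$q\preceq p$, and the motions give $\partial_zF(p,p)=0$. Thus $F(x,x)$ and
$\partial_zF(x,x)$ have $2N$ zeros and degree less than~$2N$, so they vanish
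identically. Therefore $F=(z-w)^2G$ with $G\in U(\Pcal)$.

The value of the covector on the $i$th term of (\ref{eq first}) is
$$
s_i\frac{F(y_i,x_i)}{\Pi(x_i)}+t_i\frac{F(x_i,y_i)}{\Pi(y_i)} .
$$
This is (\ref{eq hat}) in the local coordinates
$\alpha=s(x-y)^2/\Pi(x)$, $\beta=t(x-y)^2/\Pi(y)$, $x$,~$y$. Choose $s_i,t_i$
corresponding to the given $\alpha_i,\beta_i$. Then $d\widehat G$ vanishes at
all $g$ points. Hence $G=0$, and the covector is zero.
\end{proof}

\section{Collision of points and monomial spaces}
\label{sec collision}

\subsection{Orders of vanishing on the diagonal}

The definition of $U(\Pcal)$ can be rewritten as follows: for each label~$p$,
the polynomial $(z-w)G$ lies in the ideal generated by
$\prod_{q\preceq p}(z-q)$ and $\prod_{q\succeq p}(w-q)$. In this form it makes
sense when points coincide. It consists of linear conditions depending
continuously on the points. Therefore, if $U(\Pcal)$ is killed by $g$ points,
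the same holds for all nearby configurations, including those with distinct
points.

Let $\Pcal_0$ be a configuration in which each chain has collapsed to one
point, these $2d$ points being distinct and non-zero. For $j\ge0$ define
\begin{equation}
\begin{gathered}
c_f(t)=\sum_{a\in f}\min(n_a,t),\qquad
\rho_f(j)=\max\{\,y\ge1:\ c_f(j+2-y)\ge y\,\},\\
\gamma_j=2\sum_f\rho_f(j)-2j-5 ,
\end{gathered}
\label{eq gamma}
\end{equation}
where $y$ runs over integers. The sequence $\rho_f(j)$ starts from
$\rho_f(0)=1$, does not decrease, and is bounded by~$N_f$.

\begin{lemma}
\label{lem order}
Let $G\in U(\Pcal)$ be of the form $(z-w)^jG_j$. If a chain of direction $f$
has collapsed to a point, then $G_j(x,x)$ vanishes there to order at least
$N_f-\rho_f(j)$.
\end{lemma}

\begin{proof}
Move the point to the origin, and let $n_1,\dots,n_m$ be the block sizes in
the order of the chain. Then $(z-w)G$ contains no monomial $z^iw^l$ with
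$i<n_1+\dots+n_a$ and $l<n_a+\dots+n_m$, for any~$a$. This excludes all
monomials of degree less than~$N_f$. In degree $N_f-1+t$, where $t\ge1$, it
excludes $\sum_a\max(n_a-t,0)$ of them and leaves $t+c_f(t)$.

By the Vandermonde determinant, a non-zero binary form with at most $j+1$
monomials is not divisible by $(z-w)^{j+1}$. Let $y>\rho_f(j)$ and $t=j+2-y$.
Then either $t\le0$ or $t+c_f(t)\le j+1$. In both cases the part of $(z-w)G$
of degree $N_f-1+t$ vanishes. So $G_j$ has no terms of degree $N_f-y$.
\end{proof}

The degree of $G_j(x,x)$ is at most $2(e-j)$, and
\begin{equation}
\gamma_j=2(e-j)+1-2\sum_f\bigl(N_f-\rho_f(j)\bigr).
\label{eq gamma2}
\end{equation}
So, for $G\in U(\Pcal_0)$, what is left of $G_j(x,x)$ after removing the
prescribed zeros has degree less than~$\gamma_j$. In particular,
$G_j(x,x)=0$ if $\gamma_j\le0$.

\begin{lemma}
\label{lem gamma}
Let $d\ge3$, and let the first inequality in (\ref{eq hyp}) hold. Then:
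\begin{itemize}
\item[(a)] $\gamma_e=1$, $\gamma_{e-1}=3$, and $\gamma_{j+2}\ge\gamma_j-4$;
\item[(b)] the sums $h_+$ and $h_-$ of the $\gamma_j$ over even and over odd
$j\le e$ satisfy $h_++h_-=\delta$ and $|h_+-h_-|\le N-2$;
\item[(c)] $\gamma_j\ge1$ for $0\le j\le e$, except when $j=1$ and there are
exactly three strings.
\end{itemize}
\end{lemma}

\begin{proof}
The definition gives
\begin{align}
\rho_f(j)&\ge\min\bigl(N_f,\ j+2-\max\nolimits_{a\in f}n_a\bigr),
\label{eq r1}\\
\rho_f(j)&\ge\min\bigl(N_f,\ 1+\lfloor j/2\rfloor\bigr),\label{eq r2}\\
\rho_f(j)&\ge\min\bigl(N_f,\ \lfloor(j+3)/2\rfloor\bigr)
\quad\hbox{if $f$ has at least two strings.}\label{eq r3}
\end{align}
For the last two, note that $c_f(t)\ge\min(N_f,t)$ for $t\ge1$, and that
$c_f(t)\ge\min(N_f,t+1)$ if there are at least two strings.

By (\ref{eq r1}) and (\ref{eq hyp}), $\rho_f(j)=N_f$ for $j\ge e-1$. Together
with monotonicity, this gives~(a).

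The sum $\sum_j(N_f-\rho_f(j))$ counts the pairs $(j,y)$ with $1\le y\le N_f$
and $c_f(t)<y$, where $t=j+2-y$. There are $\binom{N_f}2$ such pairs with
$t\le0$, and $\sum_{a\in f}\binom{n_a}2$ with $t\ge1$. Summing
(\ref{eq gamma2}) now gives $h_++h_-=\delta$. The alternating sum of the
numbers $2(e-j)+1$ is $N-2$. That of the non-increasing numbers
$N_f-\rho_f(j)$ lies between $0$ and $N_f-1$. This proves~(b).

For (c) we need $\sum_f\rho_f(j)\ge j+3$. Let $\nu$ be the number of
directions with $\rho_f(j)<N_f$. If $\nu=0$, the sum is $N\ge j+3$. If
$\nu=1$, use (\ref{eq r1}) and~(\ref{eq hyp}). If $\nu=2$, then by
(\ref{eq r2}) and (\ref{eq r3}) the inequality can fail only for three strings
of dimensions $n,n',1$, and these violate~(\ref{eq hyp}). If $\nu\ge3$, the
sum is at least $3+3\lfloor j/2\rfloor$, which is enough for $j\ne1$. For
$j=1$ it is at least~$4$, by~(\ref{eq r3}), unless there are only three strings.
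\end{proof}

\subsection{Case of three strings}

For three pairwise non-parallel strings, we have
$\rho_f(j)=\min(N_f,1+\lfloor j/2\rfloor)$. If all $n_a\ge2$, then
$\gamma_1=-1$ and $\gamma_3=1$. The negative value means that one condition
is lost in the collision. We recover it by performing the collision gradually.

\begin{lemma}
\label{lem three}
Let there be three pairwise non-parallel strings, all of dimension at
least~$2$, and let one of them have dimension $n\ge3$. Then there is a limit
$U_0\subset U(\Pcal_0)$ of spaces $U(\Pcal)$ such that no element of $U_0$
vanishes on the diagonal $z=w$ to order exactly $1$ or~$3$.
\end{lemma}

\begin{proof}
Collapse five chains as in $\Pcal_0$, leaving one of size~$n$. During this
proof, take the limiting position of that chain as the origin. Place its
points at $\varepsilon$ times the roots of a fixed square-free polynomial
$z^n-z^{n-2}+(\hbox{lower terms})$. Let $U_0$ be a limit of the resulting
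spaces along a sequence $\varepsilon\to0$. Order $1$ is excluded because
$\gamma_1<0$.

All these spaces are invariant under $z\leftrightarrow w$. So it is enough to
consider an antisymmetric element of~$U_0$, and it is a limit of antisymmetric
elements $G=\sum c_{il}z^iw^l$. Such a $G$ vanishes at all pairs of points of
the last chain. Modulo the polynomial of this chain, and up to
$O(\varepsilon^3)$, we have $z^n\equiv\varepsilon^2z^{n-2}$,
$z^{n+1}\equiv\varepsilon^2z^{n-1}$, and $z^r\equiv0$ for $r\ge n+2$. Hence,
for $i,l<n$,
\begin{equation}
c_{il}=-\varepsilon^2\bigl([i\ge n-2]\,c_{i+2,l}+[l\ge n-2]\,c_{i,l+2}\bigr)
+O(\varepsilon^3),
\label{eq cil}
\end{equation}
where a bracket is $1$ if its condition holds and $0$ otherwise.

Let $\tau(x)$ be the restriction of $G/(z-w)$ to the diagonal. Its
coefficients are
$$
\tau_r=\sum_{i+l=r+1,\ i>l}(i-l)\,c_{il}.
$$
It has degree at most $2N-8$. By Lemma~\ref{lem order}, it has $2N-n-5$ zeros
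at fixed points other than the origin. So it is a fixed linear function of
$\tau_0,\dots,\tau_{n-3}$.

In the limit $\tau=0$. Looking at $\tau_{n-1}$, we get $c_{n,0}\to0$. Then
(\ref{eq cil}) gives $\tau_r=o(\varepsilon^2)$ for $r\le n-3$, and hence for
all~$r$. Now $\tau_{n-2}/\varepsilon^2\to0$ and $\tau_n\to0$ give, for the
limiting coefficients,
$$
(n-1)c_{n+1,0}+(n-3)c_{n,1}=0,\qquad (n+1)c_{n+1,0}+(n-1)c_{n,1}=0 .
$$
The determinant of this system is~$4$. So the limit has no terms of degree
at most $n+1$. Write it as $(z-w)^3G_3$. Then $G_3(x,x)$ vanishes at the
origin to order at least $n-1$, which is one more than Lemma~\ref{lem order}
prescribes. Since $\gamma_3=1$, we get $G_3(x,x)=0$.
\end{proof}

In the situation of Lemma~\ref{lem three}, we use $U_0$ in place of
$U(\Pcal_0)$ and {\em redefine\/} $\gamma_1=\gamma_3=0$. This does not
change~$h_\pm$.

\subsection{Passing to monomials}

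Put $u=z+w$ and $v=z-w$. Define the initial monomial $u^iv^j$ of a polynomial
by taking first the least $j$ and then the least~$i$. The points of $\Pcal_0$
are non-zero, so in $U(\Pcal_0)$, or in~$U_0$, every initial monomial has
$j\le e$ and $i<\gamma_j$.

Write $G=G_+(u,\xi)+vG_-(u,\xi)$, where $\xi=v^2$. At $(z,w)=(x,y)$ with
$x\ne y$, use the local coordinates $\lambda=\alpha+\beta$,
$\mu=(\beta-\alpha)v$, $u$,~$\xi$. Then (\ref{eq hat}) becomes
$$
\widehat G=\lambda\,G_+(u,\xi)+\mu\,G_-(u,\xi).
$$
From now on we use these coordinates on~$\C^4$. Being killed by $g$ points is
invariant under $u\to\varepsilon u$, $v\to\varepsilon^Mv$, since this only
rescales the coordinates. For large $M$ and $\varepsilon\to0$, a space tends
to the span of its initial monomials.

So, by Lemma~\ref{lem handles}, {\em a generic state comes from genus $g$ if
$g$ points kill the space of all $G$ such that the exponents of $G_\pm$ lie in}
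$$
A_+=\{(i,l):0\le i<\gamma_{2l}\},\qquad A_-=\{(i,l):0\le i<\gamma_{2l+1}\}.
$$
Here $l\ge0$, and only rows $\gamma_j$ with $j\le e$ are taken.

\section{Killing the monomial spaces}
\label{sec killing}

\subsection{Double points in the plane}

Take a point with $\mu=0$ and $\lambda\ne0$. The condition $d\widehat G=0$ says
that $G_+$ has a double zero at $(u,\xi)$ and $G_-$ has a zero there. With
$\lambda=0$ and $\mu\ne0$, the roles are exchanged.

Thus, if $k_++k_-\le g$, we may impose $k_\pm$ generic double zeros and
$g-k_\pm$ generic simple zeros on~$G_\pm$. A generic simple zero lowers the
dimension of any non-zero space by one. A generic double zero lowers it by at
least two, if it is at least two. On a span of monomials with non-collinear
exponents, the first double zero imposes three conditions.

The next lemma is a monomial form of Terracini's classical description of
defective surfaces (see~\cite{ChC}). We include a proof, by the stationarity
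argument known from~\cite{Adl}.

\begin{lemma}
\label{lem plane}
Let $W$ be the span of the monomials with exponents in a finite set
$A\subset\mathbb Z^2$, and let $k\ge1$. Suppose that $|A|>3k$, and that no
line contains more than $|A|-k$ points of~$A$. Then $k$ generic double zeros
impose $3k$ independent conditions on~$W$.
\end{lemma}

\begin{proof}
Let $T(P)\subset W^*$ be the three-dimensional space of conditions for a double
zero at a generic point~$P$. Let $r_j$ be the number of new conditions imposed
by the $j$th generic point. These numbers do not increase. Suppose that
$j\le k$ is the first index with $r_j<3$. After $j-1$ points, at least four
dimensions remain. Hence $r_j=r_{j+1}=2$.

So the space $K=T(P_1)\cap\bigl(T(P_2)+\dots+T(P_j)\bigr)$ is one-dimensional,
and it stays the same if $T(P_{j+1})$ is added to the sum. Therefore $K$ does
not change when one of $P_2,\dots,P_j$ is replaced by another generic point.
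This means that $K=K(P_1)$ depends on $P_1$ only.

There is a relation $t_1+\dots+t_j=0$ with $t_i\in T(P_i)$. All its terms are
non-zero, by the minimality of~$j$, and $t_i$ spans $K(P_i)$. Fix
$P_1,\dots,P_{j-1}$. Then $K(P)\subset K(P_1)+\dots+K(P_{j-1})$ for
generic~$P$. Let $W'\subset W$ be the annihilator of this sum. Then
$\dim W'>|A|-k$, and a generic double zero imposes at most two conditions
on~$W'$.

Hence $\det(\varphi_i,\,u\partial_u\varphi_i,\,\xi\partial_\xi\varphi_i)=0$
for any $\varphi_1,\varphi_2,\varphi_3\in W'$. Taking lexicographically lowest
terms, we see that the lowest exponents of any three elements of $W'$ are
collinear. So $\dim W'$ points of $A$ lie on a line, a contradiction.
\end{proof}

We also need to cut a set of monomials in two, as in \cite{Dra,Dum}.

\begin{lemma}
\label{lem cut}
Give integer weights to $\lambda,\mu,u,\xi$. Let $W_1$ and $W_2$ be spanned by
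monomials, each monomial of $W_1$ being lighter than each one of~$W_2$. If
$W_i$ is killed by $g_i$ points, then $W_1\oplus W_2$ is killed by $g_1+g_2$
points.
\end{lemma}

\begin{proof}
Multiply the coordinates of the first $g_1$ points by $\varepsilon$ raised to
their weights. Let $\widehat G_1+\widehat G_2$ have all the points as critical
points. The first group gives
$\|\widehat G_1\|\le C\varepsilon\|\widehat G_2\|$. The second gives
$\|\widehat G_2\|\le C\|\widehat G_1\|$. Here $C$ does not depend
on~$\varepsilon$, so both parts vanish for small~$\varepsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{th general}}

Put $g=\lceil\delta/4\rceil$. We always have $\delta\le(N-2)^2$, because
$\sum N_f^2$ and $\sum n_a^2$ are at least~$N$. So (\ref{eq hyp}) gives
$N\ge7$ and $g\ge5$. For three strings, (\ref{eq hyp}) gives $n_a\ge2$ and
also $N\ge13$, since $\delta\le N^2/3-2N+4$. So Lemma~\ref{lem three} applies
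to them.

In all cases $|A_\pm|=h_\pm$. Let $h$ be either of these numbers. By
Lemma~\ref{lem gamma}(b) and (\ref{eq hyp}),
\begin{equation}
\frac\delta4+\frac52\le h\le\frac{3\delta}4-\frac52 .
\label{eq h}
\end{equation}
In particular, $h>g$.

Let a line contain $L$ points of the corresponding set~$A_\pm$. If the line is
not horizontal, then $L$ is at most the number of rows, so
$2L\le N-1\le2g-4$. If it is a non-empty row~$\gamma_j$, then
$h\ge2\gamma_j-4$. Indeed, either the next row of the same set has at least
$\gamma_j-4$ points, or there is no next row and $\gamma_j\le3$. Thus
\begin{equation}
2L\le\max(2g-4,\ h+4).
\label{eq L}
\end{equation}

\medskip
{\it Case 1: either $\delta<4g$, or $\delta=4g$ and $h_\pm-g$ are even.}
Put $k=\lceil(h-g)/2\rceil$ for each of the two sets. Then $k_++k_-\le g$ and
$3k+(g-k)\ge h$. We check the hypotheses of Lemma~\ref{lem plane}.

If $\delta<4g$, then (\ref{eq h}) gives $h\le3g-4$, and so
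$3k\le3(h-g+1)/2<h$. If $\delta=4g$, then $3k=3(h-g)/2<h$. By (\ref{eq L}),
$2L\le h+g$, that is, $L\le h-k$. So the lemma applies, and both $G_+$ and
$G_-$ vanish.

\medskip
{\it Case 2: $\delta=4g$ and $h_\pm-g$ are odd.} Now one point must take two
dimensions from each set. Since $\delta\equiv N\pmod2$, the number $N$ is even.
Hence $N\ge8$ and $g\ge6$. Put $l=(e-1)/2$. By Lemma~\ref{lem gamma}, the top
row of $A_+$ has three points, the top row of $A_-$ has one, and the row below
the latter is non-empty.

Give $u$ the weight $1$, and give $\xi$ a large negative weight. The two
lightest monomials of each set are
$$
\lambda\xi^l,\quad\lambda u\xi^l\qquad\hbox{and}\qquad
\mu\xi^l,\quad\mu\xi^{l-1}.
$$
Choose the weights of $\lambda$ and $\mu$ so that $\lambda u\xi^l$ and
$\mu\xi^{l-1}$ have equal weight. Then these four monomials are lighter than
all the others. Their exponent vectors are linearly independent, so one point
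with non-zero coordinates kills their span.

By Lemma~\ref{lem cut}, it remains to kill two sets of sizes $h_\pm-2$ with
$g-1$ points. Put $k=(h-g-1)/2$. Then $k_++k_-=g-1$ and $3k+(g-1-k)=h-2$.
By (\ref{eq h}), $g+3\le h\le3g-3$, whence $k\ge1$ and $3k<h-2$. By
(\ref{eq L}), $2L\le h+g-2$. As $h+g$ is odd, this gives $2L\le h+g-3$, that
is, $L\le h-2-k$. So Lemma~\ref{lem plane} applies again, and
Theorem~\ref{th general} is proved.

\subsection{The remaining upper bounds}

In the situation of Theorem~\ref{th homogeneous}, the second inequality in
(\ref{eq hyp}) is equivalent to $n\bigl((d-1)m-1\bigr)\ge5$, and it implies
the first one. It fails for exactly nine triples $(d,m,n)$.

For $(4,1,1)$ we work with $U(\Pcal)$ itself. Here $G_+$ is a combination of
$1$, $u$ and $u^2-\xi$, while $G_-$ is a constant. One point with $\mu=0$ kills
this space.

The other eight cases are listed below. The rows are computed from
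(\ref{eq gamma}), with the redefinition of Lemma~\ref{lem three} in the last
two lines. For $(3,1,2)$ the value $\gamma_1=-1$ gives an empty row.
$$
\begin{array}{c|c|c|l|c|c}
(d,m,n)&\delta&g&\gamma_0,\dots,\gamma_e&|A_+|,|A_-|&k_+,k_-\\ \hline
(3,1,1)&1&1&1&1,\ 0&0,\ 0\\
(5,1,1)&9&3&5,3,1&6,\ 3&3,\ 0\\
(6,1,1)&16&4&7,5,3,1&10,\ 6&3,\ 1\\
(3,2,1)&10&3&1,5,3,1&4,\ 6&1,\ 2\\
(4,1,2)&20&5&3,1,7,5,3,1&13,\ 7&4,\ 1\\
(3,1,2)&4&2&1,0,3,1&4,\ 1&1,\ 0\\
(3,1,3)&13&4&1,0,3,0,5,3,1&10,\ 3&3,\ 0\\
(3,1,4)&28&7&1,0,3,0,5,3,7,5,3,1&19,\ 9&6,\ 1
\end{array}
$$
Every set with $k\ge1$ is non-collinear. The set $A_+$ for $(5,1,1)$ and the
set $A_-$ for $(3,2,1)$ have six points each. On them, the three zeros impose
successively at least $3$, $2$ and $1$ conditions. For all other sets, either
$k\le1$ or Lemma~\ref{lem plane} applies, and $3k+(g-k)\ge|A|$. This proves
the upper bounds in Theorem~\ref{th homogeneous}.

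For $(d,m,n)=(N,1,1)$, the space $U(\Pcal)$ consists of all polynomials of
degree at most $e$ in each variable. We have shown that it is killed by
$\lceil(N-2)^2/4\rceil$ points. It contains the space $U(\Pcal)$ of any other
set of strings with the same~$N$. This proves Theorem~\ref{th complete}.

\section{Three strings with $2\times2$ blocks}
\label{sec exception}

It remains to exclude $g=1$ for $(d,m,n)=(3,1,2)$. Here $\delta=4$, so the count
of subsection~\ref{subsec count} is an equality, and data from a proper
subvariety cannot give a generic state. We may therefore assume that the twelve
points $p$ are distinct, and that the line bundle
$\Mcal={\cal O}(2\Dcal-\sum p)$ of degree zero is non-trivial.

The divisor $\Dcal$ embeds $\Gamma$ in $\PP^5$ as an elliptic sextic. The six
pairs of points span six chords, none of them tangent to~$\Gamma$. By
Lemma~\ref{lem flags}, we must show that these are not six generic lines.

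The normal bundle $\Ncal$ of $\Gamma$ has rank~$4$, determinant
${\cal O}(6\Dcal)$, and $h^1(\Ncal)=0$. So embedded curves with twelve marked
points form a smooth variety of dimension $36+12=48$. Six lines also depend on
$48$ parameters. It is enough to show that the map taking a marked curve to its
chords has a non-injective differential at each of our data.

Let $\Ncal'\subset\Ncal$ be the sheaf of sections whose value at each $p$ points
along the chord through~$p$. Then
$\det\Ncal'={\cal O}(6\Dcal-3\sum p)=\Mcal^3$. A non-zero section of $\Ncal'$
moves the curve to first order while keeping the chords fixed. We will find
such a section.

Six lines impose at most $18$ conditions on the $21$-dimensional space of
quadrics. So they lie on three independent quadrics $Q_1,Q_2,Q_3$. Each $Q_i$
restricts to a section of~$\Mcal$, and hence contains~$\Gamma$. Its differential
vanishes along the chords. Thus the three differentials define a map
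$$
\theta:\ \Ncal'\to\Mcal\oplus\Mcal\oplus\Mcal ,
$$
whose image has degree at most zero.

If this degree is negative, then $\ker\theta$ has positive degree, and it has
a section by the Riemann--Roch theorem. If the degree is zero, then the image
is $\Mcal\otimes S$ for a subspace $S\subset\C^3$. Were $S$ proper, a non-zero
combination of the $Q_i$ would be singular along~$\Gamma$. This is impossible,
because $\Gamma$ spans~$\PP^5$. So $\theta$ is onto, and
$\ker\theta\cong\det\Ncal'\otimes\Mcal^{-3}$ is trivial. It again has a section.
This completes the proof of Theorem~\ref{th homogeneous}.

\medskip
\noindent{\bf Remark. }When the three quadrics meet in a smooth surface, it is a
K3 surface, and the section just found reflects the fact that an elliptic curve
on such a surface moves in a pencil.

\section{Discussion}
\label{sec discussion}

We have shown that the algebro-geometric construction of \cite{KKS} gives the
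generic solution of the finite block-matrix model. In the cases covered by
Theorems \ref{th homogeneous} and~\ref{th general}, with one exception, it does
so as soon as it has enough parameters. Each handle of the curve supplies four:
three moduli and one coordinate on the Jacobian. For blocks of size $n\ne2$,
the single re-factorization (\ref{eq refactor}) needs genus
$\lceil(3n^2-6n+4)/4\rceil$. For every~$n$, the four strings of the FTE need
genus $2n^2-2n+1$.

By Lemma~\ref{lem flags}, the results are also statements of projective
geometry. For example, take $2d$ generic subspaces of dimension $n-1$ in
$\PP^{dn-1}$, where $d\ge3$. Ask for a curve of genus~$g$, mapped by a complete
non-special linear system, such that each subspace is spanned by $n$ of its
points. Such a curve exists if and only if
$$
4g\ge d(d-2)n^2-2dn+4\qquad\hbox{and}\qquad(d,n,g)\ne(3,2,1).
$$
For $n=1$, this agrees with the case of $2d$ points in the theorem
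of~\cite{ALY}.

For non-homogeneous sets of strings that violate (\ref{eq hyp}), such as three
strings of dimensions $n,n,2$ with $n\ge3$, we have proved only the bounds of
Theorem~\ref{th complete}. Also, all our statements concern generic states.
They do not determine the least genus for the special states that form the
electric and Ising reductions of the model.

\end{document}
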